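\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,enumitem,booktabs}
\usepackage[T1]{fontenc}
\usepackage[linesnumbered,ruled,vlined]{algorithm2e}
\usepackage[title]{appendix}
\usepackage[colorlinks,linkcolor=red,citecolor=blue]{hyperref}

\newcommand{\bbE}{\mathbb{E}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\id}{\mathbf{I}}
\DeclareMathOperator{\size}{size}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator*{\argmin}{argmin}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\title{Efficiency of $f$-divergence GAN under Computational Constraints}
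\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
A generative adversarial network (GAN) is known to match the maximum likelihood estimate when its discriminator has access to the Fisher score. The score of an implicit model, however, is in general out of computational reach. We determine what can be achieved without it. For regular parametric models that can be sampled in polynomial time, we define a pseudo-Fisher information matrix and prove that its inverse is the efficiency bound for all estimators computed by circuits of polynomial size: the convolution theorem and the local asymptotic minimax theorem both hold with this matrix. An $f$-divergence GAN whose features are learned by logistic regression on simulated data comes arbitrarily close to the bound. If the generator is only assumed to be computationally indistinguishable from the truth, the same bound applies to estimators with unlimited computing power, and GAN remains optimal. The pseudo-Fisher information equals the Fisher information in every model if and only if one-way functions do not exist. Finally, without regularity conditions and in finite samples, a single logistic discriminator yields procedures that approximately dominate every competitor of bounded size, for every bounded loss.
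\end{abstract}

\section{Introduction}\label{sec:intro}

Many statistical models are specified by a program rather than a formula. Given a parameter $\theta$ and a random seed $z$, a generator returns a draw $G_\theta(z)$ from a distribution $P_\theta$. The likelihood is a sum over all seeds and cannot be evaluated. GANs \cite{goodfellow} and their $f$-divergence versions \cite{fgan} estimate $\theta$ in such a model by training a discriminator to separate real from generated data. A basic question is how much precision this costs.

The usual benchmark is the maximum likelihood estimate (MLE), whose asymptotic covariance is the inverse of the Fisher information $\cI(\theta)$. Building on \cite{biau}, Shen, Chen and Zhang \cite{scz} proved that all $f$-divergence GANs are asymptotically equivalent under correct specification. They also showed that a local GAN, whose discriminator is linear in the score, reaches $\cI(\theta)^{-1}$ as the simulated sample grows. Kaji, Manresa and Pouliot \cite{kmp} obtain efficiency with discriminators rich enough to approximate the likelihood ratio, and a similar requirement underlies efficient indirect inference \cite{gt,np}. All these results rest on having the score or a good approximation to it. But the score is an average over the seeds that could have produced the observation, and for a large generator there is no reason why a network of moderate size should approximate it. Three questions therefore remain. What is the best precision of a computationally feasible estimator? Does GAN, whose discriminator sees one observation at a time, attain it? When does it equal the precision of the MLE?

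We answer these questions for regular models with a fixed number of parameters, in which the generator and the dimension of the data may grow polynomially with the sample size $n$. An estimator is called feasible if it is computed by a circuit of polynomial size. It may depend on the model in any way and may process the $n$ observations jointly. The answers are expressed through the \emph{pseudo-Fisher information} $\cJ(\theta)\preceq\cI(\theta)$. This matrix comes from the variational formula
\begin{equation}\label{eq:variational}
u^\top\cI(\theta)u=\sup_{\varphi}\big\{2u^\top\nabla_\theta \bbE_\theta[\varphi(X)]-\bbE_\theta[\varphi(X)^2]\big\}
\end{equation}
when the statistic $\varphi$ of a single observation is restricted to polynomial size.

First, $\cJ^{-1}$ is the efficiency bound for feasible estimators. The convolution and local asymptotic minimax theorems of H\'ajek and Le Cam hold for them with $\cJ$ in place of $\cI$, with no hardness assumption (Theorem~\ref{thm:cr}). Second, an $f$-divergence GAN that uses the generator only as a black box attains this bound within any factor $1+\epsilon$ (Theorem~\ref{thm:gan}). Third, if the model is correct only in the sense that no feasible discriminator can tell it from the truth, then $\cJ^{-1}$ bounds \emph{all} estimators, and GAN still attains it (Theorem~\ref{thm:mis}). Fourth, $\cJ=\cI$ in every model if and only if one-way functions do not exist (Theorem~\ref{thm:owf}). If they do exist, then $\cJ/\cI$ can be arbitrarily small, so the score used in \cite{scz} has no feasible substitute in general. We also prove a finite-sample optimality property of logistic discriminators that needs no regularity at all (Theorem~\ref{thm:complete}).

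Our tools come from the theory of pseudorandomness. Replacing a complicated function by a simple one that bounded tests cannot tell apart from it is the regularity lemma of \cite{ttv}, which reappeared as multicalibration \cite{hkrr}. We obtain the simple function by minimizing a loss with a size penalty, an idea taken from \cite{bghkn}. We test it against both the competitor and our own rule, as in \cite{ghkrw}, and we pass from one observation to $n$ by the hybrid argument \cite{gm}. The closest earlier work is that of Marcussen, Putterman and Vadhan \cite{mpv}, refined in \cite{dt}. It characterizes how well bounded circuits can distinguish two product distributions, in terms of a pseudo-Hellinger distance. For two hypotheses, Theorem~\ref{thm:complete} is a variant of those results. They do not treat estimation, and to our knowledge no efficiency theory for polynomial-size estimators has been available.

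In statistics, computational lower bounds mostly concern rates in particular problems, as in \cite{br}. Exact constants were obtained in \cite{mw} for one testing problem, under a low-degree conjecture. In the GAN literature, divergences defined by bounded networks appear in \cite{arora}, and \cite{cllm,cll} give hardness results for learning generators. The first of these uses pseudorandom generators, as our separating example does. Theorem~\ref{thm:owf} is a counterpart for Fisher information of the equivalence in \cite{goldreich}. Learning likelihood ratios and scores from simulations is established practice \cite{cpl,hbl,blpc}. Our results give that practice an optimality guarantee that does not require the true ratio to be learnable.

Section~\ref{sec:method} defines the setting and the estimator, and Section~\ref{sec:general} contains the general guarantees. Sections~\ref{sec:mis} and~\ref{sec:correct} give the matching lower bounds under misspecification and under correct specification. Section~\ref{sec:conclusion} discusses the limits of the results. All proofs are in the appendices.

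\medskip
\noindent\textbf{Notation}\ \ We write $P\varphi$ for the integral of $\varphi$ under $P$, and $P^n$ for the $n$-fold product. The symbol $|\cdot|$ denotes the Euclidean norm of a vector and the operator norm of a matrix. For symmetric matrices, $A\preceq A'$ means that $A'-A$ is positive semidefinite. The identity matrix is $\id$. The projection of a number $t$ onto $[-K,K]$ is $[t]_K$. A number is dyadic if it has a finite binary expansion. The letter $C$ denotes constants that may change from line to line.

\section{$f$-divergence GAN with bounded discriminators}\label{sec:method}

\subsection{Models and circuits}

Observations are bit strings, so real vectors are stored to a precision that may grow with $n$. A \emph{circuit} is a Boolean circuit with fan-in at most two. Its size counts all gates, including constants, outputs and the inputs that it reads. Numbers are written in fixed-point binary notation, and a \emph{test} is a circuit with values in $\{0,1\}$. A randomized circuit of size $s$ is a probability distribution over circuits of size at most $s$. A sequence of circuits has \emph{polynomial size} if, for some $c$, its size is at most $n^c$ for all large $n$. Every polynomial-time algorithm has circuits of polynomial size. Circuits and ReLU networks with weights of polynomial bit length simulate each other with polynomial overhead, so the reader may think of either.

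Let $\Theta=[0,1]^p$ with $p$ fixed. For each $n$, the model is a family $(P_\theta)_{\theta\in\Theta}$ of distributions on $\{0,1\}^{d_n}$. We suppress its dependence on $n$ and impose two conditions.
\begin{enumerate}[label=\textit{A\arabic*}]
\item A polynomial-time algorithm maps $n$ (in unary), a dyadic $\theta\in\Theta$ and a seed $z$ of polynomially many uniform bits to a string $G_\theta(z)$ whose law is within $2^{-n}$ of $P_\theta$ in total variation.
\item The support of $P_\theta$ does not depend on $\theta$, and $\ln P_\theta(x)$ is twice continuously differentiable in $\theta$ on it. There is a constant $B\ge1$ such that the score $S_\theta=\nabla_\theta\ln P_\theta$ satisfies $P_\theta|S_\theta|^4\le B^4$ and $P_\theta|\nabla_\theta S_\theta|^2\le B^4$ for all $n$ and $\theta$.
\end{enumerate}
For example, both conditions hold if $X$ is computed in polynomial time, say by a deep network, from a seed and the leading bits of $\theta+\zeta$, where $\zeta\sim\cN(0,\id)$. Indeed, the score of $X$ is then the conditional expectation of $\zeta$ given $X$.

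\subsection{Pseudo-Fisher information}

For $u\in\bbR^p$ and a function $\varphi$ of one observation, let
\[
Q_\theta(u,\varphi)=2u^\top\nabla_\theta P_\theta\varphi-P_\theta\varphi^2 .
\]
The maximum over all $\varphi$ is $u^\top\cI_n(\theta)u$, where $\cI_n(\theta)=P_\theta(S_\theta S_\theta^\top)$; this is \eqref{eq:variational}. For an integer $c\ge1$, define
\[
\cJ_n^c(\theta,u)=\max\{Q_\theta(u,\varphi):\size(\varphi)\le n^c\}.
\]
We assume that these quantities settle down as $n\to\infty$.
\begin{enumerate}[label=\textit{A\arabic*},start=3]
\item For all $\theta$ and $u$, the matrix $\cI_n(\theta)$ converges to a limit $\cI(\theta)$, and
\[
\sup_c\liminf_{n\to\infty}\cJ_n^c(\theta,u)=\sup_c\limsup_{n\to\infty}\cJ_n^c(\theta,u)=:\cJ(\theta,u).
\]
\end{enumerate}

\begin{proposition}\label{prop:J}
Under A2, every subsequence of sample sizes has a further subsequence along which A3 holds. Under A2 and A3, we have $\cJ(\theta,u)=u^\top\cJ(\theta)u$ for a symmetric matrix $\cJ(\theta)$ with $0\preceq\cJ(\theta)\preceq\cI(\theta)$. Both matrices are continuous in $\theta$.
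\end{proposition}

We call $\cJ(\theta)$ the \emph{pseudo-Fisher information}. It equals $\cI(\theta)$ whenever the score can be approximated in mean square by circuits of polynomial size, which is the situation considered in \cite{scz}. Our last condition is identifiability by feasible means.
\begin{enumerate}[label=\textit{A\arabic*},start=4]
\item For every $\theta$, $\cJ(\theta)\succ0$. For every $\theta\ne\theta'$, there are tests $\varphi_n$ of polynomial size with $\liminf_n|P_\theta\varphi_n-P_{\theta'}\varphi_n|>0$.
\end{enumerate}

\subsection{The estimator}

An $f$-divergence enters a GAN through a pair of discriminator losses $(l_1,l_2)$. We allow any smooth convex pair with
\[
l_1(0)=l_2(0)=0,\qquad -l_1'(0)=l_2'(0)=l_1''(0)+l_2''(0)=1.
\]
Table~\ref{tab:loss} lists the four pairs studied in \cite{scz}, shifted and scaled to this normalization.

\begin{table}[ht]
\centering
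\caption{Normalized discriminator losses.}\label{tab:loss}
\begin{tabular}{ccc}
\toprule
Divergence & $l_1(t)$ & $l_2(t)$\\\midrule
Kullback--Leibler & $-t$ & $e^t-1$\\
Reverse Kullback--Leibler & $e^{-t}-1$ & $t$\\
Jensen--Shannon & $2\ln\frac{1+e^{-t}}2$ & $2\ln\frac{1+e^{t}}2$\\
Squared Hellinger & $2(e^{-t/2}-1)$ & $2(e^{t/2}-1)$\\\bottomrule
\end{tabular}
\end{table}

A discriminator with far more than $n$ parameters could memorize the real sample. Algorithm~\ref{alg} therefore learns features from simulated data only, and fits just a linear last layer to the real data. Its tuning constants are positive integers $c$ and $K$, a power $\delta$ of $1/2$, and $\kappa>0$. It uses the two grids
\[
\Theta_\delta=\Theta\cap\delta^2\bbZ^p,\qquad \Theta'_n=\Theta\cap2^{-\lceil\log_2n\rceil}\bbZ^p .
\]
The number of features does not grow with $n$. Stage~2 is the local GAN of \cite{scz} with learned features in place of the score, and it needs no initial estimate.

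\begin{algorithm}[ht]
\DontPrintSemicolon
\KwIn{Sample $x_1,\dots,x_n$; generator $G$; constants $c,K,\delta,\kappa$}
\emph{Stage 1.} For each $a\in\Theta_\delta$, simulate $n^{c+1}$ points from $G_a$, with empirical law $\check P_a$\;
For $a,b\in\Theta_\delta$, let $\varphi_{ab}$ minimize $\check P_b\ln(1+e^{-\delta\varphi})+\check P_a\ln(1+e^{\delta\varphi})$ over circuits $\varphi$ with $\size(\varphi)\le n^c$ and $|\varphi|\le K$. Set $\Phi=(\varphi_{ab})_{a,b\in\Theta_\delta}$\;
\emph{Stage 2.} Draw $m=n^2$ seeds $z_1,\dots,z_m$. For $\vartheta\in\Theta'_n$, let
\[
V_n(\vartheta)=\max_\psi\Big[-\frac1n\sum_{i=1}^nl_1\big(\psi^\top\Phi(x_i)\big)-\frac1m\sum_{j=1}^ml_2\big(\psi^\top\Phi(G_\vartheta(z_j))\big)-\frac\kappa2|\psi|^2\Big]
\]\;
\Return{$\hat\theta\in\Theta'_n$ with $V_n(\hat\theta)\le\min V_n+n^{-2}$}
\caption{$f$-divergence GAN with simulated pretraining}\label{alg}
\end{algorithm}

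\section{General analysis}\label{sec:general}

\subsection{Optimality of the logistic discriminator}

We begin with a finite-sample result that uses none of the conditions above. It explains why nothing is lost by looking at the observations one at a time.

Let $P_1,\dots,P_k$ be arbitrary distributions on $\{0,1\}^d$, and let $\cA$ be a finite set of actions. For a loss $w:\{1,\dots,k\}\times\cA\to[0,1]$ and a procedure $T$ based on $n$ observations, the risk is $R_y(T)=P_y^nw(y,T)$. Simulate $m$ independent pairs $(Y_j,\tilde X_j)$, with $Y_j$ uniform on $\{1,\dots,k\}$ and $\tilde X_j\sim P_{Y_j}$. Then fit the penalized logistic regression
\begin{equation}\label{eq:multi}
\hat D\in\argmin_D\bigg\{\frac1m\sum_{j=1}^m\Big[\ln\sum_{y=1}^ke^{D_y(\tilde X_j)}-D_{Y_j}(\tilde X_j)\Big]+\nu\size(D)\bigg\}
\end{equation}
over circuits $D$ with values in $(\eta\bbZ\cap[-\Lambda,0])^k$. Given real data, treat $v=\sum_{i=1}^n\hat D(x_i)\in\bbR^k$ as if it were the log-likelihood. An \emph{$\epsilon$-plug-in rule} for a prior $\pi$ is a function of $v$ that returns an action whose expected loss, under probabilities proportional to $\pi_ye^{v_y}$, is within $\epsilon/4$ of the minimum.

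\begin{theorem}\label{thm:complete}
Let $\epsilon\in(0,1/2)$, $s\ge1$ and $N=\max\{n,s,d,k,|\cA|,1/\epsilon\}$. There are universal constants $C_0$ and $C$, and a choice of $\eta,\Lambda,\nu$ and $m\le N^C$ that does not depend on $P_1,\dots,P_k$, for which the following hold. We have $\size(\hat D)\le N^C$, and for every $w$ and $\pi$ some $\epsilon$-plug-in rule $T_\pi$ is a circuit in $v$ of size at most $N^{C_0}$. With probability at least $1-\epsilon$ over the simulations, simultaneously for all $w$, all $\pi$, all such rules $T_\pi$ and all randomized circuits $T$ of size $s$,
\begin{equation}\label{eq:bayes}
\sum_y\pi_yR_y(T_\pi)\le\sum_y\pi_yR_y(T)+\epsilon .
\end{equation}
On the same event, for every $w$ and every such $T$, some mixture $T'$ of plug-in rules satisfies $R_y(T')\le R_y(T)+\epsilon$ for all $y$.
\end{theorem}

This is a computational form of Wald's complete class theorem. The discriminator may be far from the true log-likelihood ratio, yet using it as a likelihood is as good as anything a circuit of size $s$ can do. Suppose that $\theta\mapsto P_\theta$ is H\"older continuous in total variation, with a polynomially bounded constant. Then a grid of polynomial size reproduces the law of $n$ observations up to $\epsilon$, so the theorem also applies to non-regular models of fixed dimension.

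\subsection{Asymptotic normality of the generator}

We now return to Algorithm~\ref{alg}. To treat correct and incorrect specification together, define
\begin{equation}\label{eq:nbhd}
\cU_n^c(\theta)=\big\{P:\ |P\varphi-P_\theta\varphi|\le n^{-2/3}\text{ for every test }\varphi\text{ of size at most }n^c\big\}.
\end{equation}
This set contains $P_\theta$, and it may also contain distributions that are nearly singular to $P_\theta$.

\begin{theorem}\label{thm:gan}
Assume A1--A4 and let $\epsilon\in(0,1)$. There are constants $c,K,\delta,\kappa$ for which Algorithm~\ref{alg} has the following properties.
\begin{enumerate}[label=(\roman*)]
\item The estimator $\hat\theta$ is a randomized circuit of polynomial size.
\item Let $\theta$ be an interior point of $\Theta$, let $\theta_n=\theta+O(n^{-1/2})$, and let the data be i.i.d.\ from any member of $\cU_n^{3c}(\theta_n)$. On an event for Stage~1 whose probability tends to one, there are matrices
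\[
\Sigma_n\preceq(1+\epsilon)\,\cJ(\theta)^{-1},
\]
determined by $\theta$ and Stage~1, with the following property. The bounded Lipschitz distance between $\cN(0,\Sigma_n)$ and the conditional law of $\sqrt n(\hat\theta-\theta_n)$ given Stage~1 tends to zero, uniformly on that event.
\end{enumerate}
\end{theorem}

The matrix $\Sigma_n$ does not depend on the divergence. The proof also shows that $\cJ$ is, up to a constant factor, the local curvature of the Jensen--Shannon divergence measured by polynomial-size discriminators; see \eqref{eq:curv}.

\section{Model misspecification}\label{sec:mis}

In the next two sections, fix an interior point $\theta$ with $\cJ(\theta)\succ0$. Put $\theta_h=\theta+h/\sqrt n$ and let $\xi\sim\cN(0,\cJ(\theta)^{-1})$. Let $w(y)=\min\{y^\top Ay,M\}$ be a truncated quadratic loss, where $A\succeq0$ and $M>0$.

A trained generator is usually judged by whether discriminators can tell its output from real data. This criterion supports the assumption that the truth lies in some $\cU_n^c(\theta)$, but not the assumption that it equals $P_\theta$. Under the weaker assumption, additional computing power is of no use.

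\begin{theorem}\label{thm:mis}
Assume A2 and A3. For every $c$ and every sequence of estimators $T_n$, of any computational complexity,
\[
\lim_{r\to\infty}\liminf_{n\to\infty}\sup_{|h|\le r}\ \sup_{P\in\,\cU_n^c(\theta_h)}\bbE_{P^n}w\big(\sqrt n(T_n-\theta_h)\big)\ge\bbE w(\xi).
\]
Conversely, under A1--A4, the estimator of Theorem~\ref{thm:gan} satisfies, for every $r$,
\[
\limsup_{n\to\infty}\sup_{|h|\le r}\ \sup_{P\in\,\cU_n^{3c}(\theta_h)}\bbE_{P^n}w\big(\sqrt n(\hat\theta-\theta_h)\big)\le(1+\epsilon)\,\bbE w(\xi).
\]
\end{theorem}

Thus $\cJ^{-1}$ is the semiparametric efficiency bound of the enlarged model \eqref{eq:nbhd}. The MLE need not even be consistent in this model, as Remark~\ref{rem:mle} shows.

\section{Correct model specification}\label{sec:correct}

\subsection{The computational Cram\'er--Rao bound}

We now assume that the model is exactly correct and restrict the estimator instead.

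\begin{theorem}\label{thm:cr}
Assume A2 and A3, and let $T_n$ be randomized circuits of polynomial size with values in $\bbR^p$.
\begin{enumerate}[label=(\roman*)]
\item Suppose that, for every $h\in\bbR^p$, the law of $\sqrt n(T_n-\theta_h)$ under $P_{\theta_h}^n$ converges to the same distribution $L$. Then $L=\cN(0,\cJ(\theta)^{-1})*L'$ for some distribution $L'$.
\item Without any condition on the limit behavior of $T_n$,
\[
\lim_{r\to\infty}\liminf_{n\to\infty}\sup_{|h|\le r}\bbE_{P_{\theta_h}^n}w\big(\sqrt n(T_n-\theta_h)\big)\ge\bbE w(\xi).
\]
\end{enumerate}
\end{theorem}

By Theorem~\ref{thm:gan} and the second part of Theorem~\ref{thm:mis}, the constant $\bbE w(\xi)$ is sharp, and GAN approaches it. Hence no feasible method improves on GAN to first order. This includes methods that inspect the code of the generator and methods that apply one large network to the whole sample.

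Both lower bounds rest on one construction. We replace the score by a polynomial-size approximation and tilt $P_\theta$ in that direction. The tilted distributions form a regular experiment with information at most $\cJ(\theta)$, and no feasible procedure can tell them from the true local alternatives.

\subsection{When GAN matches maximum likelihood}

A \emph{one-way function} is a polynomial-time function $F$ such that circuits of polynomial size find a preimage of $F(Z)$, for $Z$ uniform on $\{0,1\}^\ell$, only with probability $\ell^{-\omega(1)}$. The existence of such functions is the basic assumption of computational cryptography.

\begin{theorem}\label{thm:owf}
The following statements are equivalent.
\begin{enumerate}[label=(\roman*)]
\item One-way functions exist.
\item Some model satisfying A1--A3 has $\cJ(\theta)\ne\cI(\theta)$ for some $\theta$.
\item For every dyadic $\rho\in(0,1)$, some model with $p=1$ satisfies A1--A4 and has $\cJ(\theta)=\rho\,\cI(\theta)$ for all $\theta$.
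\end{enumerate}
In (iii), the model can be chosen so that the MLE is asymptotically normal with variance $\cI(\theta)^{-1}$ at every interior point.
\end{theorem}

If one-way functions do not exist, then Algorithm~\ref{alg} comes within any factor $1+\epsilon$ of the classical Cram\'er--Rao bound in every model satisfying A1--A4. If they exist, then there are models in which every feasible estimator loses an arbitrarily large factor against the MLE.

\begin{remark}\label{rem:mle}
In the model constructed for (iii), each interior $\theta$ admits true distributions that belong to $\cU_n^c(\theta)$ for every $c$ and all large $n$, and under which the MLE converges to a value other than $\theta$. The MLE gains its extra precision from features of the model that no feasible test can check.
\end{remark}

\section{Conclusion}\label{sec:conclusion}

The efficiency of feasible estimation in a regular implicit model is governed by the pseudo-Fisher information, and $f$-divergence GAN attains the resulting bound. The gap between this bound and that of maximum likelihood vanishes in all models exactly when one-way functions do not exist.

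The results have three limitations. As in \cite{scz,kmp}, we assume that the optimization over discriminators is solved. The trained estimator has polynomial size and uses polynomially many simulations, but we do not claim that training takes polynomial time. The polynomials are large, and their degree in Theorem~\ref{thm:gan} depends on the model and on $\epsilon$. Finally, the number of parameters is fixed. When it grows, the search over $\theta$ is a second source of computational difficulty, which we have not addressed.

\begin{appendices}

\section{Preliminaries}

We use the following elementary facts about circuits. There are at most $\exp(Cs\ln(s+d))$ circuits of size $s$ on $d$ input bits. Fixing some inputs does not increase the size. Sums and products of circuits of size $s$ have size $O(s)$ and $O(s^2)$, respectively. For any real $t$, the test $\one\{\varphi>t\}$ has size $O(\size(\varphi))$, since $t$ may be rounded to the output format of $\varphi$. If $|\varphi|\le K$, then
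\begin{equation}\label{eq:layer}
\varphi=-K+\int_{-K}^K\one\{\varphi>t\}\,dt ,
\end{equation}
so bounds for tests carry over to bounded circuits.

\begin{lemma}[Hybrid argument]\label{lem:hybrid}
Let $P$ and $P'$ be measures of total mass at most $1+\tau$, and let $F$ be a function of $n$ observations. Suppose that $|P\varphi-P'\varphi|\le\tau'$ for every $\varphi$ obtained from $F$ by fixing all but one observation. Then $|P^nF-P'^nF|\le n\tau'(1+\tau)^{n-1}$.
\end{lemma}
\begin{proof}
Write $P^n-P'^n=\sum_{i=1}^nP^{i-1}\otimes(P-P')\otimes P'^{\,n-i}$, and integrate the $i$th coordinate first in the $i$th term.
\end{proof}

From now on, $\|\cdot\|$ is the norm of $L^2(P_\theta)$, and $\|\cdot\|_2$ is the Euclidean norm for functions on $\{0,1\}^{d_n}$.

\begin{lemma}\label{lem:smooth}
Assume A2, and let $|u|\le1$, $K\ge1$ and $\theta,\theta+h\in\Theta$.
\begin{enumerate}[label=(\alph*)]
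\item If $|\varphi|\le K$, then $\nabla_\theta P_\theta\varphi=P_\theta(S_\theta\varphi)$, $|\nabla_\theta P_\theta\varphi|\le BK$ and $|\nabla^2_\theta P_\theta\varphi|\le2B^2K$.
\item $\|\sqrt{P_{\theta+h}}-\sqrt{P_\theta}(1+h^\top S_\theta/2)\|_2\le B^2|h|^2$.
\item $\|u^\top S_\theta-[u^\top S_\theta]_K\|\le B^2/K$.
\item If $Q_\theta(u,\varphi)\ge0$, then $Q_\theta(u,[\varphi]_K)\ge Q_\theta(u,\varphi)-3B^4/K$.
\end{enumerate}
\end{lemma}
\begin{proof}
We have $\nabla^2P_\theta=P_\theta(\nabla S_\theta+S_\theta S_\theta^\top)$ and $\nabla^2\sqrt{P_\theta}=\sqrt{P_\theta}(\nabla S_\theta/2+S_\theta S_\theta^\top/4)$. These identities give (a) and, by Taylor's formula, (b). Let $U=u^\top S_\theta$. Part (c) follows from $(U-[U]_K)^2\le U^4/K^2$. For (d), note that
\begin{equation}\label{eq:Qid}
Q_\theta(u,\varphi)=\|U\|^2-\|U-\varphi\|^2 .
\end{equation}
Hence $\|U-\varphi\|\le B$. Since clipping is a contraction, $\|U-[\varphi]_K\|\le B^2/K+\|U-\varphi\|$. Squaring this inequality gives (d).
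\end{proof}

Experiments $(\Pi_{n,h})_{h\in\bbR^p}$ are \emph{locally asymptotically normal} (LAN) with information $\Sigma$ if, under $\Pi_{n,0}$ and for each $h$,
\[
\ln\frac{d\Pi_{n,h}}{d\Pi_{n,0}}=h^\top\Delta_n-\tfrac12h^\top\Sigma h+o_p(1),
\]
where $\Delta_n$ converges in law to $\cN(0,\Sigma)$.

\begin{lemma}[H\'ajek--Le Cam]\label{lem:hajek}
Let $(\Pi_{n,h})$ be LAN with information $\Sigma\preceq J$, where $J\succ0$, and let $U_n$ be randomized statistics.
\begin{enumerate}[label=(\alph*)]
\item If $U_n-h$ converges in law to $L$ under $\Pi_{n,h}$ for every $h$, then $L=\cN(0,J^{-1})*L'$ for some $L'$.
\item For every truncated quadratic loss $w$, the supremum over finite sets $H\subset\bbR^p$ of the quantity $\liminf_n\max_{h\in H}\bbE_{\Pi_{n,h}}w(U_n-h)$ is at least $\int w\,d\cN(0,J^{-1})$.
\end{enumerate}
\end{lemma}
\begin{proof}
For $\Sigma=J$ these are Theorems 3.11.2 and 3.11.5 of \cite{vdvw}. In general, add an independent observation from $\cN((J-\Sigma)^{1/2}h,\id)$, which $U_n$ ignores. The enlarged experiments are LAN with information $J$.
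\end{proof}

We also use two results from cryptography. Both are proved by black-box reductions, and so hold against circuits.

\begin{lemma}[\cite{hill}]\label{lem:hill}
If one-way functions exist, there is a polynomial-time map $R:\{0,1\}^n\to\{0,1\}^{2n}$ such that tests of polynomial size distinguish $R(Z)$, for uniform $Z$, from a uniform string only with advantage $n^{-\omega(1)}$.
\end{lemma}

\begin{lemma}[\cite{il}]\label{lem:il}
Let $F$ be a polynomial-time function and let $\alpha>0$. Suppose that, for every randomized circuit family $\mathsf A$ of polynomial size and all large $\ell$, the laws of $(Z,F(Z))$ and $(\mathsf A(F(Z)),F(Z))$ are at total variation distance at least $\alpha$, where $Z$ is uniform on $\{0,1\}^\ell$. Then one-way functions exist.
\end{lemma}

\section{Proofs in Section~\ref{sec:method}}

For a positive integer $K$, let $\cJ_n^{c,K}$ be defined like $\cJ_n^c$ with the additional constraint $|\varphi|\le K$. By Lemma~\ref{lem:smooth}(a), this function is Lipschitz in $(\theta,u)\in\Theta\times\{|u|\le1\}$, with a constant that depends only on $B$ and $K$. By Lemma~\ref{lem:smooth}(d), for large $n$ and $|u|\le1$,
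\begin{equation}\label{eq:sandwich}
\cJ_n^{c,K}\le\cJ_n^c\le\cJ_n^{c+1,K}+3B^4/K .
\end{equation}

\begin{proof}[Proof of Proposition~\ref{prop:J}]
We have $Q_\theta(2u,2\varphi)=4Q_\theta(u,\varphi)$, and doubling or halving a circuit changes its size by at most a constant. Hence both suprema in A3 are multiplied by $4$ when $u$ is doubled, and it suffices to consider $|u|\le1$.

The matrices $\cI_n=4\sum_x\nabla\sqrt{P_\theta(x)}\,\nabla\sqrt{P_\theta(x)}{}^\top$ are bounded and Lipschitz in $\theta$, uniformly in $n$, by the identities in the proof of Lemma~\ref{lem:smooth}. The Arzel\`a--Ascoli theorem and a diagonal argument give a subsequence along which $\cI_n$ and every $\cJ_n^{c,K}$ converge. By \eqref{eq:sandwich}, A3 holds along it.

Now assume A3. By \eqref{eq:sandwich}, $\cJ(\theta,u)$ is the uniform limit, as $K\to\infty$, of the Lipschitz functions $\sup_c\liminf_n\cJ_n^{c,K}$. It is therefore continuous. Clearly $0\le\cJ(\theta,u)\le u^\top\cI(\theta)u$. The identity
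\[
Q_\theta(u+u',\varphi+\varphi')+Q_\theta(u-u',\varphi-\varphi')=2Q_\theta(u,\varphi)+2Q_\theta(u',\varphi')
\]
shows that
\[
\cJ_n^{c+1}(\theta,u+u')+\cJ_n^{c+1}(\theta,u-u')\ge2\cJ_n^c(\theta,u)+2\cJ_n^c(\theta,u')
\]
for large $n$. Thus $\cJ(\theta,u+u')+\cJ(\theta,u-u')\ge2\cJ(\theta,u)+2\cJ(\theta,u')$. Applying this to the pair $(u+u',u-u')$ gives the reverse inequality. A continuous function that satisfies the parallelogram law is a quadratic form.
\end{proof}

\begin{lemma}\label{lem:unif}
Assume A2 and A3. For every $\kappa>0$, there are $K$ and $c_0$ such that, for all large $n$,
\[
\cJ_n^{c_0,K}(\theta,u)\ge u^\top\cJ(\theta)u-\kappa\qquad\text{for all }\theta\in\Theta\text{ and }|u|=1 .
\]
\end{lemma}
\begin{proof}
Choose $K$ with $3B^4/K\le\kappa/4$. By \eqref{eq:sandwich}, at each $(\theta,u)$ the inequality holds with $\kappa/2$ in place of $\kappa$, for some $c_0$ and all large $n$. Both sides are equicontinuous, uniformly in $n$ and $c_0$. It therefore suffices to take the largest $c_0$ over a sufficiently fine finite net.
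\end{proof}

\section{Proofs in Section~\ref{sec:general}}

\subsection{Proof of Theorem~\ref{thm:complete}}

Let $\eta$ be the power of two with $\epsilon/(16nk)<\eta\le\epsilon/(8nk)$, and let $\Lambda=\lceil\ln(8k/\eta^2)\rceil$. Discriminator outputs are written in a fixed format with $O(\ln N)$ bits per coordinate.

Each $v_y$ takes $N^{O(1)}$ values, and $\sum_y\pi_ye^{v_y}\ge e^{-n\Lambda}$. We can thus tabulate $\pi_ye^{v_y}w(y,a)$ to accuracy $\epsilon e^{-n\Lambda}/(8k)$, for all $y$, $v_y$ and $a$. Summing over $y$ and minimizing over $a$ gives an $\epsilon$-plug-in rule of size at most $N^{C_0}$.

Consider a function $\one\{T\in\cA'\}$ with $\cA'\subseteq\cA$, where $T$ is either a circuit of size $s$ or a plug-in rule of size $N^{C_0}$. Fix all but one observation. The resulting test can be computed by adding at most $s_1=N^{O(1)}$ gates to $\hat D$, where $s_1$ does not depend on $\hat D$. For a plug-in rule this holds because the other observations only add a fixed vector to $\hat D(x)$. Call a test \emph{admissible} if it can be computed by adding at most $s_1$ gates to $\hat D$.

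\medskip\noindent\textit{Step I\ \ The residuals are nearly orthogonal to admissible tests.}
Let $(Y,X)$ have the law of a simulated pair. Write $L(D)$ for the expected logistic loss in \eqref{eq:multi}, and put $\sigma_y=e^{\hat D_y}/\sum_{y'}e^{\hat D_{y'}}$. We claim that, with probability at least $1-\epsilon$,
\begin{equation}\label{eq:orth}
\big|\bbE[(\one\{Y=y\}-\sigma_y(X))\varphi(X)]\big|\le\eta\qquad\text{for all }y\text{ and all admissible }\varphi .
\end{equation}

Given $y$, an admissible $\varphi$ and a sign, form a new discriminator $D'$ in three operations. Add $\pm\eta\varphi$ to $\hat D_y$, subtract the largest coordinate from all coordinates, and raise all values below $-\Lambda$ to $-\Lambda$. Then $D'$ has the required format and $\size(D')\le\size(\hat D)+s_2$, with $s_2=N^{O(1)}$. We may assume that $s_2$ also bounds the size of the zero discriminator.

Set $\nu=\eta^2/(4s_2)$. Comparison with the zero discriminator gives $\size(\hat D)\le s_2+(\ln k)/\nu=N^{O(1)}$. The logistic loss takes values in $[0,\Lambda+\ln k]$. By Hoeffding's inequality and a union bound, some $m=N^{O(1)}$ has the following property: with probability at least $1-\epsilon$, every discriminator of size at most $2s_2+(\ln k)/\nu$ has empirical loss within $\eta^2/4$ of its expected loss. We work on this event.

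Suppose that \eqref{eq:orth} fails, and choose the sign of the offending expectation. That expectation is minus the derivative of $L$ in the direction that adds $\varphi$ to coordinate $y$, and the second derivative in this direction is at most $1/4$. So the first operation lowers $L$ by more than $\eta^2-\eta^2/8$. The second leaves $L$ unchanged, and the third raises it by at most $ke^{-\Lambda}\le\eta^2/8$. Thus $L(D')<L(\hat D)-3\eta^2/4$, and the empirical loss falls by more than $\eta^2/4$. The penalty rises by at most $\eta^2/4$. This contradicts the optimality of $\hat D$.

\medskip\noindent\textit{Step II\ \ A surrogate model.}
Let $\bar P=k^{-1}\sum_yP_y$, and define the measures $\tilde P_y=k\sigma_y\bar P$. By \eqref{eq:orth}, $|P_y\varphi-\tilde P_y\varphi|\le k\eta$ for admissible $\varphi$. In particular, $\tilde P_y$ has mass at most $1+k\eta$, and $\tilde P_y^n$ has mass at most $e^{\epsilon/8}\le2$. Write $w(y,T)=\int_0^1\one\{w(y,T)>t\}\,dt$. Lemma~\ref{lem:hybrid} gives
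\begin{equation}\label{eq:transfer}
|P_y^nw(y,T)-\tilde P_y^nw(y,T)|\le nk\eta\,e^{\epsilon/8}\le\epsilon/4 .
\end{equation}
This holds for plug-in rules, for circuits of size $s$ and, by averaging, for randomized circuits of size $s$.

Now $\pi_y\tilde P_y^n(x_1,\dots,x_n)$ equals $\pi_ye^{v_y}$ times a factor that does not depend on $y$. By the definition of a plug-in rule,
\[
\sum_y\pi_y\tilde P_y^nw(y,T_\pi)\le\sum_y\pi_y\tilde P_y^nw(y,T)+2\cdot\frac\epsilon4 .
\]
Applying \eqref{eq:transfer} to both sides proves \eqref{eq:bayes}.

Finally, there are only finitely many plug-in rules of size at most $N^{C_0}$. Consider the matrix game in which one player picks such a rule $T'$, the other picks $y$, and the payoff is $R_y(T')-R_y(T)$. By \eqref{eq:bayes} its value is at most $\epsilon$. The minimax theorem supplies the required mixture. \qed

\subsection{Proof of Theorem~\ref{thm:gan}}

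The algorithm calls the generator polynomially often. By A1 we may therefore assume, at a cost $o(1)$ in total variation, that Stage~1 uses exact draws from $P_a$. In Stage~2 we allow for the bias of order $2^{-n}$ directly.

\medskip\noindent\textit{Step I\ \ Choice of constants and quality of the features.}
Let $\lambda>0$ be the minimum over $\Theta$ of the smallest eigenvalue of $\cJ$. Put $\kappa=\lambda\epsilon/6$, take $K$ and $c_0$ from Lemma~\ref{lem:unif}, and let $r_0=\lambda/(8B^2K)$. By A4, Lemma~\ref{lem:smooth}(a) and compactness, there are $\gamma>0$ and $c\ge c_0$ with the following property for large $n$. Whenever $|\theta'-\theta|\ge r_0$, some test $\varphi$ of size at most $n^c$ has $(P_{\theta'}-P_\theta)\varphi\ge\gamma$. It remains to choose $\delta$. In this step, the constants in $O(\cdot)$ depend only on $B$, $K$ and $p$.

The gain of the discriminator $\delta\varphi$ in expected logistic loss is
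\begin{align*}
\Gamma_{ab}(\varphi)&=2\ln2-P_b\ln(1+e^{-\delta\varphi})-P_a\ln(1+e^{\delta\varphi})\\
&=\frac\delta2(P_b-P_a)\varphi-(P_a+P_b)\ln\cosh\frac{\delta\varphi}2 .
\end{align*}
Stage~1 searches over $\exp(O(n^c\ln(n+d_n)))$ circuits and uses $n^{c+1}$ draws. By Hoeffding's inequality, on an event $E_n$ of probability tending to one, every $\varphi_{ab}$ maximizes $\Gamma_{ab}$ over these circuits up to $o(1)$. We work on $E_n$.

Given $\theta\in\Theta$ and a unit vector $u$, there are $a,b\in\Theta_\delta$ with $a=\theta+O(\delta)$ and $b-a=\delta u+O(\delta^2)$. Use Lemma~\ref{lem:smooth}(a) and $\ln\cosh(t/2)=t^2/8+O(t^4)$. Uniformly in $n$ and $|\varphi|\le K$, we obtain
\begin{equation}\label{eq:curv}
\Gamma_{ab}(\varphi)=\frac{\delta^2}4\big(Q_\theta(u,\varphi)+O(\delta)\big).
\end{equation}
Hence, if $\delta$ is small enough, then for all large $n$, all $\theta$ and all unit $u$, some coordinate $\varphi$ of $\Phi$ satisfies
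\begin{equation}\label{eq:goodfeature}
Q_\theta(u,\varphi)\ge u^\top\cJ(\theta)u-2\kappa\ge\lambda/2 .
\end{equation}
Next let $|\theta'-\theta|\ge r_0$, and let $a$ and $b$ be the grid points nearest to $\theta$ and $\theta'$. Then $\Gamma_{ab}(\varphi)=\frac\delta2((P_{\theta'}-P_\theta)\varphi+O(\delta))$. So $(P_{\theta'}-P_\theta)\varphi_{ab}\ge\gamma/2$ for small $\delta$ and large $n$. Fix $\delta$ so that both conclusions hold. The dimension of $\Phi$ is now a constant.

\medskip\noindent\textit{Step II\ \ The features identify the parameter.}
Let $\mu(\theta)=P_\theta\Phi$. If $\theta'=\theta+tu$ with $|u|=1$ and $0\le t\le r_0$, the feature in \eqref{eq:goodfeature} has $u^\top\nabla P_\theta\varphi\ge\lambda/4$. Therefore
\[
(P_{\theta'}-P_\theta)\varphi\ge t\lambda/4-B^2Kt^2\ge t\lambda/8 .
\]
Together with the last part of Step~I, this gives a constant $c_1>0$ such that
\begin{equation}\label{eq:ident}
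|\mu(\theta')-\mu(\theta)|\ge c_1|\theta'-\theta|\qquad\text{for all }\theta,\theta'\in\Theta .
\end{equation}

\medskip\noindent\textit{Step III\ \ The limit law.}
The rest of the argument is the usual one for the generalized method of moments \cite{hansen}. Condition on an arbitrary sequence of Stage~1 outcomes in $E_n$; since the sequence is arbitrary, the conclusion will be uniform on $E_n$. Let $\bbP_n$ be the empirical law of the data, and $\hat P_\vartheta$ that of $G_\vartheta(z_1),\dots,G_\vartheta(z_m)$. At the point $\theta$ of the theorem, put
\[
\dot\mu=\nabla\mu(\theta),\qquad H=P_\theta(\Phi\Phi^\top),\qquad W=(H+\kappa\id)^{-1},\qquad \Omega=\dot\mu^\top W\dot\mu .
\]
For a unit vector $u$, we have $u^\top\Omega u=\max_\psi\{2\psi^\top\dot\mu u-\psi^\top(H+\kappa\id)\psi\}$. Let $\psi$ be the coordinate vector that selects the feature in \eqref{eq:goodfeature}. This choice gives
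\begin{equation}\label{eq:omega}
\Omega\succeq\cJ(\theta)-3\kappa\id\succeq(1-\epsilon/2)\cJ(\theta).
\end{equation}

Thresholds of the features and of their pairwise products have size at most $n^{3c}$ for large $n$. By \eqref{eq:nbhd} and \eqref{eq:layer}, the first two moments of $\Phi$ under the true law are within $O(n^{-2/3})$ of those under $P_{\theta_n}$. The features are bounded. So the central limit theorem shows that the law of $Z_n=\sqrt n(\bbP_n\Phi-\mu(\theta_n))$ is within $o(1)$ of $\cN(0,\Var_\theta\Phi)$ in bounded Lipschitz distance. By Hoeffding's inequality, uniformly over $\vartheta\in\Theta'_n$,
\begin{equation}\label{eq:delta}
\Delta(\vartheta):=\bbP_n\Phi-\hat P_\vartheta\Phi=n^{-1/2}Z_n+\mu(\theta_n)-\mu(\vartheta)+o_p(n^{-1/2}).
\end{equation}

By convexity of $l_1$ and $l_2$, the expression maximized in $V_n(\vartheta)$ is at most $\psi^\top\Delta-\kappa|\psi|^2/2$. Its maximizer therefore satisfies $|\psi|\le2|\Delta|/\kappa$, which is bounded. For bounded $\psi$ the expression equals
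\[
\psi^\top\Delta-\tfrac12\psi^\top(\hat H+\kappa\id)\psi+O(|\psi|^3),\qquad
\hat H=l_1''(0)\,\bbP_n(\Phi\Phi^\top)+l_2''(0)\,\hat P_\vartheta(\Phi\Phi^\top)\succeq0 .
\]
Taking $\psi$ to be a small multiple of $\Delta$ for the lower bound, we find a constant $c_2>0$ with
\begin{equation}\label{eq:V}
c_2|\Delta|^2\le V_n\le\frac{|\Delta|^2}{2\kappa},\qquad V_n=\tfrac12\Delta^\top(\hat H+\kappa\id)^{-1}\Delta+O(|\Delta|^3).
\end{equation}
At the grid point nearest to $\theta_n$, $V_n=O_p(1/n)$. Hence $\Delta(\hat\theta)=O_p(n^{-1/2})$, and \eqref{eq:ident} and \eqref{eq:delta} give $\hat\theta-\theta_n=O_p(n^{-1/2})$.

Consider grid points $\vartheta=\theta_n+t/\sqrt n$ with $t$ in a bounded set. Uniformly over these, $\hat H=H+o_p(1)$, and so
\[
nV_n(\vartheta)=\tfrac12(Z_n-\dot\mu t)^\top W(Z_n-\dot\mu t)+o_p(1).
\]
By \eqref{eq:omega}, the quadratic function on the right is strongly convex, uniformly in $n$. Its minimizer is $t^*=\Omega^{-1}\dot\mu^\top WZ_n=O_p(1)$. Since $\theta$ is interior, with probability tending to one some grid point has $t=t^*+O(n^{-1/2})$. It follows that $\sqrt n(\hat\theta-\theta_n)=t^*+o_p(1)$. This proves (ii) with
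\[
\Sigma_n=\Omega^{-1}\dot\mu^\top W(\Var_\theta\Phi)W\dot\mu\,\Omega^{-1}\preceq\Omega^{-1}\preceq(1+\epsilon)\cJ(\theta)^{-1},
\]
where we used $\Var_\theta\Phi\preceq W^{-1}$ and \eqref{eq:omega}.

For (i), wire the features and the simulated points into the circuit. The grid $\Theta'_n$ has polynomially many points. At each of them, we maximize a Lipschitz function over a bounded ball of constant dimension. A grid search of polynomial size, with tabulated values of $l_1$ and $l_2$, does this to accuracy $n^{-2}/2$. \qed

\section{Proofs in Sections~\ref{sec:mis} and~\ref{sec:correct}}

\subsection{The surrogate experiment}

\begin{proposition}\label{prop:surrogate}
Assume A2 and A3, and fix an interior point $\theta$ and an integer $c\ge1$. There are distributions $\tilde P_h$, $h\in\bbR^p$, depending on $n$, such that:
\begin{enumerate}[label=(\alph*)]
\item for each $h$, $\tilde P_h\in\cU_n^c(\theta_h)$ for all large $n$;
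\item for each $h$, $|P_{\theta_h}^nF-\tilde P_h^nF|\to0$ uniformly over tests $F$ of $n$ observations with $\size(F)\le n^c$;
\item every subsequence has a further subsequence along which $(\tilde P_h^n)$ is LAN with some information $\Sigma\preceq\cJ(\theta)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Write $P=P_\theta$ and $S=S_\theta$. Let $K$ and $\eta$ be powers of two with $n^{1/4}\le K<2n^{1/4}$ and $1/(2n)<\eta\le1/n$, and put $\tau=\eta^2/(8K)$. Let $\bar S$ be the score with each coordinate clipped to $[-K,K]$. By Lemma~\ref{lem:smooth}(c), $\|S-\bar S\|=O(n^{-1/4})$. Since $PS=0$, also $P\bar S=O(n^{-1/4})$.

\medskip\noindent\textit{Step I\ \ The pseudo-score.}
Let $g$ minimize
\[
P|\bar S-g|^2+\frac{\eta^2}{4n^c}\size(g)
\]
over circuits with values in $(\tau\bbZ\cap[-K,K])^p$, written in a fixed format with $O(\ln n)$ bits. Comparison with $g=0$ shows that $\size(g)=O(n^{c+2})$ and $\|g\|=O(1)$. We claim that, for large $n$ and each $j$,
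\begin{equation}\label{eq:orth2}
|P[(\bar S_j-g_j)\varphi]|\le\eta
\end{equation}
whenever $\varphi$ is a test of size at most $n^c$ or one of the functions $g_i/K$.

Suppose not. Replace $g_j$ by $g_j\pm\eta\varphi$, with the sign of the offending expectation. Since $|\varphi|\le1$, the squared error falls by more than $2\eta^2-\eta^2=\eta^2$. Clipping to $[-K,K]$ does not increase it, and rounding to $\tau\bbZ$ increases it by at most $4K\tau=\eta^2/2$. These operations add at most $2n^c$ gates, so the penalty rises by at most $\eta^2/2$. This contradicts the choice of $g$.

Taking $\varphi=1$ in \eqref{eq:orth2} gives $Pg\to0$. Taking $\varphi=g_i/K$ gives
\[
|P[(S_j-g_j)g_i]|\le K\eta+\|S-\bar S\|\,\|g\|\to0 .
\]
Hence the covariance matrix $\tilde\Sigma_n$ of $g$ under $P$ satisfies $u^\top\tilde\Sigma_nu=Q_\theta(u,u^\top g)+o(1)$ for each $u$. If $u$ has dyadic coordinates, then $u^\top g$ has polynomial size. Therefore $\limsup_nu^\top\tilde\Sigma_nu\le u^\top\cJ(\theta)u$ for such $u$. The matrices $\tilde\Sigma_n$ are bounded, and it follows that each of their limit points $\Sigma$ satisfies $\Sigma\preceq\cJ(\theta)$.

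\medskip\noindent\textit{Step II\ \ Indistinguishability.}
Define
\[
\bar P_h=\Big(1+\frac{h^\top(\bar S-P\bar S)}{\sqrt n}\Big)P,\qquad
\tilde P_h=\Big(1+\frac{h^\top(g-Pg)}{\sqrt n}\Big)P .
\]
For fixed $h$ these are probability distributions when $n$ is large, because $K=o(\sqrt n)$. When they are not, replace them by $P$.

We have $|\sqrt{1+t}-1-t/2|\le t^2$ for $|t|\le1$. Combining this with Lemma~\ref{lem:smooth}(b) gives
\[
\big\|\sqrt{\bar P_h}-\sqrt{P_{\theta_h}}\big\|_2=O\Big(\frac Kn+\frac{\|S-(\bar S-P\bar S)\|}{\sqrt n}+\frac1n\Big)=O(n^{-3/4}).
\]
So the total variation distance between $\bar P_h$ and $P_{\theta_h}$ is $O(n^{-3/4})$. Squared Hellinger distance is subadditive over products, so the total variation distance between $\bar P_h^n$ and $P_{\theta_h}^n$ is $O(n^{-1/4})$.

For a test $\varphi$ of size at most $n^c$, apply \eqref{eq:orth2} to $\varphi$ and to $1$. This yields
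\[
|\bar P_h\varphi-\tilde P_h\varphi|\le\frac{2\eta}{\sqrt n}\sum_j|h_j|=O(n^{-3/2}).
\]
Part (a) follows. By Lemma~\ref{lem:hybrid}, $|\bar P_h^nF-\tilde P_h^nF|=O(n^{-1/2})$ for every $F$ as in (b), and (b) follows too.

\medskip\noindent\textit{Step III\ \ Local asymptotic normality.}
Pass to a further subsequence along which $\tilde\Sigma_n\to\Sigma$. Under $P^n$, let $t_i=h^\top(g(x_i)-Pg)/\sqrt n$, so that the log-likelihood ratio is $\sum_i\ln(1+t_i)$. We have $\max_i|t_i|=O(n^{-1/4})$. By Chebyshev's inequality, $\sum_it_i^2\to h^\top\Sigma h$ in probability. By the Lindeberg theorem, $n^{-1/2}\sum_i(g(x_i)-Pg)$ converges in law to $\cN(0,\Sigma)$. Expanding the logarithm to second order proves (c).
\end{proof}

\subsection{Proofs of Theorems~\ref{thm:mis} and~\ref{thm:cr}}

Put $U_n=\sqrt n(T_n-\theta)$, so that $\sqrt n(T_n-\theta_h)=U_n-h$.

\begin{proof}[Proof of Theorem~\ref{thm:mis}]
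Suppose that the limit in the lower bound is smaller than $\bbE w(\xi)-\gamma$ for some $\gamma>0$. The inner expression increases with $r$. We can thus choose $n_1<n_2<\cdots$ such that, for each integer $r$, the worst risk over $|h|\le r$ at sample size $n_r$ is below $\bbE w(\xi)-\gamma$. By Proposition~\ref{prop:surrogate}(a), along this subsequence,
\begin{equation}\label{eq:contra}
\limsup\ \max_{h\in H}\bbE_{\tilde P_h^n}w(U_n-h)\le\bbE w(\xi)-\gamma\qquad\text{for every finite set }H .
\end{equation}
This contradicts Proposition~\ref{prop:surrogate}(c) and Lemma~\ref{lem:hajek}(b).

For the upper bound, apply Theorem~\ref{thm:gan} to a nearly worst sequence of $h$ and $P$. The loss $w$ is bounded and Lipschitz. By Anderson's inequality,
\[
\int w\,d\cN(0,\Sigma_n)\le\bbE w(\sqrt{1+\epsilon}\,\xi)\le(1+\epsilon)\bbE w(\xi).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cr}]
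Let $T_n$ have size at most $n^c$, and apply Proposition~\ref{prop:surrogate} with exponent $2c+1$. Part (b) of that proposition extends to randomized circuits by averaging.

For (i), the indicator that $U_n-h\le t$ coordinatewise is a test of size $O(n^c)$, for all $h,t\in\bbR^p$. So the distribution functions of $U_n-h$ under $P_{\theta_h}^n$ and under $\tilde P_h^n$ differ by $o(1)$. Hence $U_n-h$ converges in law to $L$ under $\tilde P_h^n$ as well. Now apply Lemma~\ref{lem:hajek}(a) along a subsequence given by Proposition~\ref{prop:surrogate}(c).

For (ii), the output of $T_n$ has at most $n^c$ bits. Round $\theta_h$ and $A$ to $O(n^c)$ bits. Then $w(U_n-h)$ is computed to accuracy $1/n$ by a bounded circuit of size $O(n^{2c})$. By \eqref{eq:layer} and Proposition~\ref{prop:surrogate}(b), its expectations under $P_{\theta_h}^n$ and $\tilde P_h^n$ differ by $o(1)$. If (ii) failed, the argument in the previous proof would therefore give \eqref{eq:contra}, which is impossible.
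\end{proof}

\subsection{Proof of Theorem~\ref{thm:owf} and Remark~\ref{rem:mle}}

Statement (iii) trivially implies (ii).

\medskip\noindent\textit{Step I\ \ (i) implies (iii).}
Let $R$ be as in Lemma~\ref{lem:hill}, and put $q=1/4+\theta/2$. Draw $Y\sim\mathrm{Bernoulli}(q)$ and observe $X=(X',X'')$, defined as follows. The first component is $X'=Y$ with probability $\rho$, and an erasure symbol $*$ otherwise. Independently given $Y$, the second component is $X''=R(Z)$ with $Z$ uniform if $Y=1$, and is uniform on $\{0,1\}^{2n}$ if $Y=0$.

Condition A1 is clear. Since $P_\theta$ is a mixture of two fixed distributions with weights $q$ and $1-q$, we have $|S_\theta|\le2$ and $\nabla S_\theta=-S_\theta^2$. So A2 holds with $B=2$.

The score of $Y$ is $S^\circ=(Y-q)/(2q(1-q))$, and $S_\theta=\bbE[S^\circ\mid X]$. A uniform string lies in the range of $R$ with probability at most $2^{-n}$. Thus $X$ determines $Y$ except with that probability, and
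\[
\cI(\theta)=\bbE(S^\circ)^2=\frac1{4q(1-q)} .
\]
Let $S'=S^\circ\one\{X'\ne*\}$. This is a function of $X'$, and $\|S'\|^2=\rho\,\cI(\theta)$. For any $\varphi$,
\[
P_\theta[(S_\theta-S')\varphi]=\frac{1-\rho}2\big(\bbE[\varphi(*,X'')\mid Y=1]-\bbE[\varphi(*,X'')\mid Y=0]\big).
\]
By Lemma~\ref{lem:hill} and \eqref{eq:layer}, this tends to zero uniformly over circuits with $\size(\varphi)\le n^c$ and $|\varphi|\le K$. For such circuits,
\[
Q_\theta(u,\varphi)=2uP_\theta(S'\varphi)-P_\theta\varphi^2+o(1)\le u^2\rho\,\cI(\theta)+o(1).
\]
A rounded version of $uS'$ is a small circuit that attains the right side up to $o(1)$. By \eqref{eq:sandwich}, A3 holds with $\cJ=\rho\,\cI$. The test $\one\{X'=1\}$ has mean $\rho q$, which gives A4.

We turn to the MLE. Say that an observation has type $1$ if $X'=1$, or if $X'=*$ and $X''$ is in the range of $R$. Otherwise it has type $0$. Every point in the range of $R$ has probability at least $2^{-n}$ under $R(Z)$, against $2^{-2n}$ under the uniform law. So, up to a constant, the log-likelihood at a candidate value $q'$ is
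\[
n_1\ln q'+n_0\ln(1-q')+O(n2^{-n}),
\]
where $n_0$ and $n_1$ count the two types. The MLE of $q$ is thus exponentially close to the projection of $n_1/n$ onto $[1/4,3/4]$. Under $P_\theta^n$, the types equal the labels $Y$ with probability tending to one. Hence the MLE of $\theta$ is asymptotically normal with variance $\cI(\theta)^{-1}$ at interior points.

For Remark~\ref{rem:mle}, let the true law generate $X'$ as before but always set $X''=R(Z)$. By Lemma~\ref{lem:hill}, it belongs to $\cU_n^c(\theta)$ for every $c$ and all large $n$. Now $n_1/n\to1-\rho(1-q)>q$, so the MLE is inconsistent at every interior $\theta$.

\medskip\noindent\textit{Step II\ \ (ii) implies (i).}
The matrix $\cI-\cJ$ is continuous, positive semidefinite and not identically zero. There are therefore an interior dyadic point $\theta$ and a coordinate $j$ with $\gamma:=\cI_{jj}(\theta)-\cJ_{jj}(\theta)>0$. Let $S_j$ be the $j$th coordinate of $S_\theta$. By \eqref{eq:Qid}, every sequence $\varphi_n$ of polynomial size satisfies
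\begin{equation}\label{eq:hard}
\liminf_n\|S_j-\varphi_n\|^2\ge\gamma .
\end{equation}

Let $\delta$ be a small power of $1/2$. Put $\theta^0=\theta$ and $\theta^1=\theta+\delta e_j$, where $e_j$ is the $j$th coordinate vector, and let $r=P_{\theta^1}/(P_{\theta^0}+P_{\theta^1})$. We first show that $r$ encodes the score. With $t=\sqrt{P_{\theta^1}/P_{\theta^0}}-1$, we have
\[
4r-2=\chi(t),\qquad \chi(t):=2-\frac4{(1+t)^2+1}.
\]
The function $\chi$ has bounded first and second derivatives on $\bbR$, with $\chi(0)=0$ and $\chi'(0)=2$. Lemma~\ref{lem:smooth}(b) gives $\|t-\delta S_j/2\|\le B^2\delta^2$, and A2 gives $\|\chi(\delta S_j/2)-\delta S_j\|\le CB^2\delta^2$. So, uniformly in $n$,
\begin{equation}\label{eq:rscore}
\|(4r-2)/\delta-S_j\|\le CB^2\delta .
\end{equation}
Fix $\delta$ so that the right side is at most $\sqrt\gamma/4$. Then fix $\alpha>0$ with $4\sqrt{2\alpha}/\delta\le\sqrt\gamma/4$.

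Define $F(y,z)=G_{\theta^y}(z)$ for a bit $y$ and a seed $z$. On inputs of length $\ell$, we use the largest $n$ whose seed fits, and ignore the remaining bits. After padding seeds to a length that is an increasing polynomial in $n$, the function $F$ is computable in polynomial time and $\ell$ is polynomially bounded in $n$.

Suppose that the hypothesis of Lemma~\ref{lem:il} fails for this $F$ and $\alpha$. Then some randomized family $\mathsf A$ of polynomial size achieves distance less than $\alpha$ for infinitely many $n$. Let $r_{\mathsf A}(x)$ be the probability that the first bit of $\mathsf A(x)$ is $1$. Up to the simulation error in A1, $r(x)$ is the conditional probability that $y=1$ given the output $x$. Hence, for these $n$,
\[
\tfrac12(P_{\theta^0}+P_{\theta^1})|r_{\mathsf A}-r|\le\alpha+o(1),\qquad\text{and so}\qquad\|r_{\mathsf A}-r\|^2\le2\alpha+o(1).
\]
Average the first bit over $2^{\lceil\log_2n\rceil}$ independent runs of $\mathsf A$, and fix the best outcome of their randomness. This gives a circuit $\hat r$ of polynomial size with $\|\hat r-r_{\mathsf A}\|^2\le1/n$. By \eqref{eq:rscore}, the circuit $\varphi_n=(4\hat r-2)/\delta$ satisfies $\|S_j-\varphi_n\|\le\sqrt\gamma/2+o(1)$ for infinitely many $n$. This contradicts \eqref{eq:hard}. Lemma~\ref{lem:il} therefore applies, and one-way functions exist. \qed

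\end{appendices}

\end{document}
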